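# The Six-Wave Coefficient and the Locality Interval of Kelvin Wave Cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak Kelvin wave turbulence in the Biot–Savart model with a rotation-invariant core, at the first order beyond the local induction approximation. We obtain the six-wave interaction coefficient in closed form on the whole nontrivial resonant manifold. It consists of one monomial and 31 logarithms, whose coefficients factorize and fall into five families. Using this formula, we prove that a spectrum $n_k\propto|k|^{-x}$ with $x>2$ is local if and only if $5/2<x<15/4$. In particular, the wave action spectrum $k^{-3}$ is an exact stationary solution, with an absolutely convergent collision integral and no logarithmic correction. We also find the coefficient explicitly when two or four of the waves are long. The second limit gives a diffusion equation for the short waves with no adjustable constant.

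## 1. Introduction

A quantized vortex line carries helical displacement waves, the Kelvin waves. Near zero temperature they are damped only at very short wavelengths, and energy reaches those wavelengths through a cascade [1,2]. The leading resonant process converts three waves into three. Dimensional analysis gives $n_k\sim k^{-17/5}$ for a constant flux of energy [2] and $n_k\sim k^{-3}$ for a constant flux of wave action [3]. Either spectrum is a solution only if it is *local*, that is, if the collision integral converges on it. This depends on the six-wave coefficient $W$.

Boffetta et al. [4] found no simplification of $W$ for the Biot–Savart equation (BSE). They introduced instead a truncation of the local induction approximation (LIA), in which $W\propto k_1\cdots k_6$. They observed both spectra in that model and left locality open. Laurie et al. [5] completed the BSE coefficient, as an expression of about $2\times10^4$ terms, and found that it tends to the same product for long waves. They concluded that the $17/5$ spectrum is nonlocal and that $k^{-3}$ needs a logarithmic correction. L'vov and Nazarenko then proposed an $11/3$ spectrum [6]. Its compatibility with the tilt symmetry of the line was long disputed [7–9].

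Kozik and Svistunov have recently resolved this dispute [10]. They showed that the product found in [5] comes from a core cutoff that breaks rotational invariance. With an invariant cutoff, $W$ vanishes quadratically with each wavenumber. They also gave the order of magnitude of $W$ for four long waves, identified a cancellation between pairs of such collisions, and established locality of the $17/5$ spectrum.

In this paper we take the invariant model of [10] further in three ways. First, we reduce $W$ to the closed form (14). Second, we determine the exact interval of local exponents, including divergence at both endpoints. This settles the locality of the $k^{-3}$ spectrum. Third, we obtain the explicit long-wave limits (20) and (21) and the diffusion equation (29).

The supplement of [10] calculates the coefficient along the lines of [5], and its locality argument is stated to cover a broad class of spectra. We have seen only its opening sections, so the convergence half of our second result may overlap with it. None of our proofs relies on that supplement.

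## 2. BSE

We describe the line by $w(z)=x(z)+iy(z)$ and use units in which $\kappa/4\pi=1$. The BSE is $i\dot w=\delta H/\delta w^*$, with [1]

$$H=\iint\frac{1+\mathrm{Re}\,[w'^*(z_1)w'(z_2)]}{\sqrt{(z_1-z_2)^2+|w(z_1)-w(z_2)|^2}}\,dz_1dz_2 . \tag{1}$$

Following [10], we exclude pairs of points closer than the core radius $\xi$ along the line, and drop terms that vanish with $\xi$. Put $u=|w'|^2$. Near $z_1=z_2$ the integrand is $\sqrt{1+u}/|z_1-z_2|$, and the excluded set is $|z_1-z_2|<\xi/\sqrt{1+u}$. Hence $H$ equals the Hamiltonian with the axial cutoff $|z_1-z_2|>\xi$, plus $\int\sqrt{1+u}\,\ln(1+u)\,dz$.

From now on $H$ is taken per unit length, and a bar denotes the average over $z$. Let $N$ be the numerator in (1), $\zeta=z_1-z_2$ and $\rho=|w(z_1)-w(z_2)|$. The axial Hamiltonian is

$$2\sum_n\binom{-1/2}{n}\int_\xi^\infty \frac{g_n(\zeta)}{\zeta^{2n+1}}\,d\zeta,\qquad g_n(\zeta)=\overline{N\rho^{2n}}=\sum_q g_{n,q}e^{iq\zeta}.$$

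The function $g_n$ is even, and $g_n=\zeta^{2n}\,\overline{(1+u)u^n}+O(\zeta^{2n+2})$. We omit the energy of the straight line and integrate by parts $2n$ times:

$$\int_\xi^\infty \frac{g_n\,d\zeta}{\zeta^{2n+1}}=\overline{(1+u)u^n}\,\sum_{l=1}^{2n}\frac1l+\sum_{q\ne0}\frac{(-1)^nq^{2n}}{(2n)!}\,g_{n,q}\,(\Lambda-\ln|q|). \tag{2}$$

Here $\Lambda=\ln(1/\xi)-\gamma$, where $\gamma$ is Euler's constant and the unit of length is a typical wavelength.

Since $\binom{-1/2}{n}(-1)^n/(2n)!=1/(4^nn!^2)$, the terms with $\ln|q|$ sum to the Bessel function $I_0(q\rho)$. Write $we^{-i\chi}=x_\chi+iy_\chi$. Then $I_0(q\rho)$ is the average over $\chi$ of $e^{qx_\chi(z_1)}e^{-qx_\chi(z_2)}$, which separates the two points.

In $N=1+x_\chi'(z_1)x_\chi'(z_2)+y_\chi'(z_1)y_\chi'(z_2)$, the first two terms now cancel. This is because $(x_\chi'-i)e^{\pm q(x_\chi-iz)}$ is a total derivative. We obtain

$$H=2\Lambda\,\overline{\sqrt{1+u}}+H_1,\qquad H_1=\overline{h(u)}-2\sum_{q\neq0}\ln|q|\int_0^{2\pi}\frac{d\chi}{2\pi}\,M_\chi(q)M_\chi(-q), \tag{3}$$

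where

$$M_\chi(q)=\overline{y_\chi'\,e^{qx_\chi-iqz}}. \tag{4}$$

The local term collects the first term of (2) and the cutoff correction:

$$h=2(1+u)\Big(-\frac34u+\frac{25}{32}u^2-\frac{49}{64}u^3\Big)+u-\frac{u^3}{24}+O(u^4)=-\frac u2+\frac{u^2}{16}-\frac{u^3}{96}+O(u^4). \tag{5}$$

The first term of (3) is the LIA. The frequency is $\omega_k=\Lambda k^2+\nu_k$, with $\nu_k=-k^2(\ln|k|+\tfrac12)$.

## 3. Six-Wave Coefficient

Write $H=\sum\omega_k|w_k|^2+\frac14\sum V_4\,www^*w^*+\frac1{36}\sum V_6\,wwww^*w^*w^*+\dots$, and consider the process $a_1,a_2,a_3\to b_1,b_2,b_3$. Primes denote the other two members of a triple. Eliminating the nonresonant four-wave terms gives the standard effective coefficient [2,5,10]

$$\mathcal W=V_6+\sum_{i,j}\frac{V_4(a_i',a_i'';b_j,q)\,V_4(a_i,q;b_j',b_j'')}{\omega_{a_i'}+\omega_{a_i''}-\omega_{b_j}-\omega_q},\qquad q=a_i'+a_i''-b_j. \tag{6}$$

We define $W$ as the limit of $\mathcal W$ for $\Lambda\to\infty$, taken on the exact resonant manifold.

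The limiting manifold is $\sum a_i=\sum b_j$, $\sum a_i^2=\sum b_j^2$. On it the two triples share their first two elementary symmetric functions. We use the notation

$$\begin{gathered}\sigma=\sum a_i,\qquad \tau=\sum_{i<l}a_ia_l,\qquad A=a_1a_2a_3,\qquad B=b_1b_2b_3,\qquad\Delta=A-B,\\ p_k=\sigma-k,\qquad e_k=\tau-kp_k,\qquad d_{ij}=a_i-b_j,\qquad q_{ij}=\sigma-a_i-b_j .\end{gathered}\tag{7}$$

Here $k$ is any of the six wavenumbers, so that $p_k$ and $e_k$ are the sum and the product of its two partners. We set $\Delta_k=\Delta$ for $k=b_j$ and $\Delta_k=-\Delta$ for $k=a_i$. Indices are dropped when they are clear.

The cubics $\prod(t-a_i)$ and $\prod(t-b_j)$ differ by a constant, which gives

$$\prod_id_{ij}=\prod_jd_{ij}=\Delta,\qquad qd=e_b-e_a,\qquad e_a=\frac\Delta d+bq. \tag{8}$$

Thus $\Delta=0$ exactly for the trivial collisions, in which the triples coincide. We assume $\Delta\ne0$.

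**Terms of order $\Lambda$.** In the LIA, $V_4$ and $V_6$ equal $-\Lambda$ and $9\Lambda/2$ times the product of their wavenumbers. Then (6) becomes $\frac12\Lambda AB(9-\Sigma)$, where

$$\Sigma=\sum_{i,j}\frac{q_{ij}^2}{(a_i'-b_j)(a_i''-b_j)}.$$

As noticed in [5], this term matters because $\nu_k$ displaces the resonant manifold. We therefore let the values $\tau_a$ and $\tau_b$ of the two triples differ by $\eta=\tau_a-\tau_b$. Summing over $i$ gives

$$\Sigma=9+\sum_j\frac{g(b_j)}{\Delta-\eta b_j},\qquad g(t)=2\sigma t^2+(\tau_a-2\sigma^2)t+\sigma\tau_a .$$

We have $\sum g(b_j)=4\sigma\eta$ and $\sum b_jg(b_j)=6\sigma B-2\tau^2+O(\eta)$. Therefore

$$\Sigma=9+\frac{2\eta}{\Delta^2}(2\sigma A+\sigma B-\tau^2)+O(\eta^2). \tag{9}$$

Exact resonance requires $2\Lambda\eta=\sum\nu_{a_i}-\sum\nu_{b_j}$, so the LIA term has a finite limit.

The value $\Sigma=9$ at $\eta=0$ also shows that a local Hamiltonian $\overline{c_1u+c_2u^2+c_3u^3}$ has $\mathcal W=AB(36c_3-72c_2^2/c_1)$. Linearizing about the LIA, a term $\overline{h_1u+h_2u^2+h_3u^3}$ in $H_1$ contributes to $W$ the amount

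$$AB\,\big(\tfrac92h_1+36h_2+36h_3\big). \tag{10}$$

This equals $-\frac38AB$ for (5). It vanishes for any multiple of $\sqrt{1+u}$.

**Terms of order one.** We introduce six independent amplitudes and the trial fields

$$w=\sum_i\epsilon_ie^{ia_iz}+\sum_{i,j}\epsilon_i'\epsilon_i''\tilde\epsilon_j\,v_{ij}e^{iq_{ij}z},\qquad w^*=\sum_j\tilde\epsilon_je^{-ib_jz}+\sum_{i,j}\epsilon_i\tilde\epsilon_j'\tilde\epsilon_j''\,\tilde v_{ij}e^{-iq_{ij}z}.$$

The cubic terms are the forced waves of the LIA. Their amplitudes are a LIA vertex divided by the LIA denominator $-2\Lambda\Delta/d$:

$$v_{ij}=\frac{e_ab\,qd}{2\Delta}=\frac{e_a(B-e_ab)}{2\Delta},\qquad \tilde v_{ij}=\frac{e_ba\,qd}{2\Delta}=\frac{e_b(e_ba-A)}{2\Delta}. \tag{11}$$

Let $[H_1]$ be the coefficient of the product of all six amplitudes in $H_1$, evaluated on these fields. When (6) is expanded in $1/\Lambda$, the corrections to $V_6$, $V_4$ and $\omega_q$ add up to $[H_1]$. The corrections to the other three frequencies give $-\sum v_{ij}\tilde v_{ij}(\nu_{a_i'}+\nu_{a_i''}-\nu_{b_j})$.

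We evaluate the last sum using $v\tilde v=AB(e_b-e_a)^2/4\Delta^2$, $\sum_ie_{a_i}=\tau$, $\sum_ie_{a_i}^2=\tau^2-2\sigma A$, and the same identities for the $b_j$. Adding the contribution of (9), we get

$$W=[H_1]+\sum_k\lambda_k\nu_k, \tag{12}$$

$$\lambda_k=\frac{AB}{4\Delta^2}\big[3e_k^2-2\tau e_k-\tau^2+2\sigma(A+B)\big]=\frac{AB}{4\Delta^2}\big[2\sigma\Delta_k-k^2(p_k^2-4e_k)\big]. \tag{13}$$

The nonlocal part of $H_1$ is a product of two factors $M_\chi$. Each of the 31 ways of dividing the six waves between these factors gives one logarithm, with a factorized coefficient. This is analogous to the unitarity method for scattering amplitudes [12]. The factors are evaluated in Appendix A, and they give our first result:

$$\boxed{\,W=-\frac38AB-\frac1{16}\Big[\sigma^6\ln|\sigma|+\sum_k\big(X_k\ln|k|+Y_k\ln|p_k|\big)+\sum_{i,j}\big(Z_{ij}\ln|d_{ij}|+U_{ij}\ln|q_{ij}|\big)\Big]\,}\tag{14}$$

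where

$$\begin{aligned}
X_k&=k^3\big[k^2(2\sigma-k)+4\sigma(\tau+3e)+6ke\big]\\
&\quad+\frac{2k^4}{\Delta_k}\big[e^2(5\sigma+11k)+2ke(2\tau-p^2)-p\tau^2\big]-\frac{4k^6e^2(p^2-4e)}{\Delta^2},\\
Y_k&=-p^4\Big[\sigma^2+4k\sigma-k^2+\frac{2k^2(2\sigma e-p\tau)}{\Delta_k}\Big],\\
Z_{ij}&=-(a+b)^2d^4-\frac{2(a+b)d^3}{\Delta}\big[e_ae_b(5q-\sigma)+q^3d^2\big],\\
U_{ij}&=q^4\Big(q+4a+\frac{2a^2qd}\Delta\Big)\Big(q+4b+\frac{2b^2qd}\Delta\Big).
\end{aligned}\tag{15}$$

Every logarithm is multiplied by at least the cube of its argument, so $W$ is twice continuously differentiable for $\Delta\neq0$.

Adding a constant to $\ln|q|$ in (3) adds a multiple of $\overline{\sqrt{1+u}}$ to $H_1$, which by (10) leaves $W$ unchanged. Hence the 31 coefficients sum to zero, and $W$ is homogeneous of degree six.

This gives a test of (15) that can be done by hand. For the sextet $(1,5,6;2,3,7)$, the five families $\sigma^6,X,Y,Z,U$ sum to

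$$2985984-530814-6886990-993934+5425754=0 .$$

With the axial cutoff, (10) shows that the only change is $W\to W-3AB$. This is the Truncated-LIA term found in [5] and explained in [10].

## 4. Long-Wave Limits

**One long wave.** Tilt symmetry implies [7,10] that, for $\Delta\ne0$,

$$W\ \text{and its first derivatives vanish whenever one wavenumber vanishes.} \tag{16}$$

We include the argument for completeness. A uniform displacement leaves $H$ unchanged, so $\mathcal W=0$ at $a_1=0$. The limit of $\mathcal W/a_1$ is the coefficient (6) with the wave $e^{ia_1z}$ replaced by $iz$.

Take the formal solution generated by $a_2,a_3,b_1,b_2$, to first order in each amplitude. It consists of pure exponentials, since no four-wave denominator vanishes. Apply the complexified infinitesimal rotation

$$\delta w=z+\tfrac12w^*w',\qquad \delta w^*=\tfrac12w^*w'^*.$$

The result is again a solution, and apart from the term $z$ it consists of pure exponentials. Consider the part of the equation of motion containing the rotation and all four amplitudes. It states that $\lim\mathcal W/a_1$ is a finite multiple of the six-wave frequency mismatch, which is zero at resonance. Letting $\Lambda\to\infty$ gives (16).

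This provides a second test of (14). Near $(1,2,6;4,5,0)$, expanding the logarithms produces the rational term $90b_3$, which cancels $-\frac38AB=-90b_3$.

**Coordinates.** Up to permutations and a common change of sign, every resonant sextet has the form

$$a_i=s+\frac R2+R\cos\Big(\phi+\theta+\frac{2\pi i}3\Big),\qquad b_j=s+\frac R2+R\cos\Big(\phi-\theta+\frac{2\pi j}3\Big), \tag{17}$$

with $R\ge0$ and $|\theta|,|\phi|\le\pi/6$. Let $d\mu=\delta(\sum a_i-\sum b_j)\,\delta(\sum a_i^2-\sum b_j^2)\,d^3a\,d^3b$. Then

$$\begin{gathered}\Delta=-\tfrac12R^3\sin3\theta\sin3\phi,\qquad d\mu\propto R\,dR\,ds\,d\theta\,d\phi,\\ d_{ij}=-2R\sin\Big(\phi+\frac{\pi(i+j)}3\Big)\sin\Big(\theta+\frac{\pi(i-j)}3\Big).\end{gathered}\tag{18}$$

Put $m=|s|+R(|\theta|+|\phi|)$ and fix a small $c>0$. We distinguish three zones.

- In zone I, $R\le c|s|$, all six wavenumbers are close to $s$.
- In zone II, $m\le cR$, the waves $a_3$ and $b_3$ are short and the other four are long.
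- Zone III is the remainder. Its closure is compact up to scaling.

Let $m_1\le\dots\le m_6$ be the ordered moduli of the wavenumbers, and let $\asymp$ denote equality up to bounded factors. Then $m_3\asymp m_4\asymp m$ and $m_5\asymp m_6$ everywhere.

This is clear in zone I. In zone II it follows from $a_1+a_2-b_1-b_2=O(m^2/R)$. In zone III it follows by compactness: three wavenumbers vanish only if both triples are $(0,0,\sigma)$, and then $m=0$.

**A uniform bound.** In Appendix B we prove that, for every $0<\beta<1$,

$$W^2|\Delta|\le C_\beta\;m_1^4\,m_2^{2\beta}\,m_4^{6-2\beta}\,m_6^5 . \tag{19}$$

**Four long waves.** Let $a_3,b_3\to\infty$ while the other wavenumbers tend to finite values. In the limit $a_1+a_2=b_1+b_2=p$. Suppose that $D=a_1a_2-b_1b_2\ne0$. We show in Appendix B that $W/a_3^2\to T$, locally uniformly, where

$$\begin{aligned}4T={}&-a_1a_2b_1b_2+p^4\ln|p|+\sum_{j=1,2}(a_1-b_j)^2(a_1+b_j)(a_2+b_j')\ln|a_1-b_j|\\&-\sum_kk^3\Big(k+4k'\pm\frac{2kk'^2}{D}\Big)\ln|k| .\end{aligned}\tag{20}$$

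Here $k$ runs over the four long waves and $k'=p-k$. The upper sign applies to $b_1,b_2$ and the lower sign to $a_1,a_2$.

**Two long waves on the same side.** This is the process on which the $11/3$ spectrum was based. Fix $b_3=1$ and $A\neq0$, and let $\varrho=|b_1|+|b_2|\to0$.

Only $\ln|b_1|$, $\ln|b_2|$ and $\ln|b_1+b_2|$ are singular in (14). Up to $O(\varrho^5)$, their coefficients (15) are $4b_1^3(b_1+4b_2)$, $4b_2^3(b_2+4b_1)$ and $-4(b_1+b_2)^4$. These sum to $-24b_1^2b_2^2$.

The rest of $W$ is analytic in $b_1,b_2$. If its lowest Taylor term had degree below four, (16) would make that term divisible by $b_1^2b_2^2$, which is impossible. Restoring $b_3$, we find

$$W=-\tfrac32\,b_1^2b_2^2b_3^2\,\ln\frac{|b_3|}{\varrho}+O(\varrho^4b_3^2). \tag{21}$$

The coupling to the two curvatures is therefore enhanced by a logarithm, whose coefficient does not depend on the $a_i$.

## 5. Locality of the Cascades

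We normalize the spectrum so that $\int n_k\,dk$ is the mean of $|w|^2$. To leading order in $1/\Lambda$, the kinetic equation is [2,5,11]

$$\dot n_k=\frac\pi{6\Lambda}\int W^2\prod_in_{a_i}\prod_jn_{b_j}\Big(\sum_i\frac1{n_{a_i}}-\sum_j\frac1{n_{b_j}}\Big)\delta(a_1-k)\,d\mu . \tag{22}$$

Take $n_k=C|k|^{-x}$ with $x>2$, that is, steeper than the Rayleigh–Jeans spectrum. Then $\dot n_k=\frac{\pi C^5}{6\Lambda}I(x)|k|^{14-5x}$, where

$$I(x)=\int G\,\delta(a_1-1)\,d\mu,\qquad G=\frac{W^2\,\Phi_x}{|AB|^{x}},\qquad\Phi_x=\sum_i|a_i|^x-\sum_j|b_j|^x . \tag{23}$$

Put $y=5x-15$. The measure $G|a_1|^yd\mu$ is scale invariant, so the scale can be fixed by $m_6$ instead of $a_1$. Define

$$\langle f\rangle=\frac1{2\ln2}\int_{1\le m_6\le2}f\,d\mu .$$

The symmetries of $G$ then give the Zakharov form [11]

$$I(x)=\langle G|a_1|^y\rangle=\frac16\Big\langle\sum_iG|a_i|^y-\sum_jG|b_j|^y\Big\rangle . \tag{24}$$

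Each of the six terms is a copy of the original integral.

We call the spectrum *local* if these terms are absolutely integrable, with one proviso: in zone II, the two terms belonging to the short waves are taken together. This combines a collision that slightly raises the wavenumber of a short wave with the collision that lowers it. It is an exact version of the pairing used in [10]. We show below that ordinary wavenumber cutoffs respect this pairing.

**Result.** *For $x>2$, the spectrum $|k|^{-x}$ is local if and only if*

$$\frac52<x<\frac{15}4 .$$

*In this interval, the integral (23) restricted to $\varepsilon\le|a_i|,|b_j|\le1/\varepsilon'$ has a finite limit as $\varepsilon,\varepsilon'\to0$ independently. Without pairing, it converges absolutely if and only if $5/2<x<13/4$.*

**Convergence.** Let $t_1,t_2,t_3$ be the roots of $t^3-\sigma t^2+\tau t=E$. They are real for $E$ between $B$ and $A$, and $dt_i/dE=1/\prod_{l\ne i}(t_i-t_l)$. With $\psi(t)=|t|^x$, it follows that

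$$\Phi_x=\int_B^A\psi'[t_1,t_2,t_3]\,dE,$$

where the brackets denote the second divided difference.

In zone I this difference is at most $\frac12\sup|\psi'''|$. Elsewhere it is at most $2\sup|\psi''|$ divided by the spread of the roots, which is at least $3R/2$. Thus

$$|\Phi_x|\lesssim|\Delta|\,m_6^{x-3}. \tag{25}$$

In zone II, as $m/R\to0$, the same formula and (8) give $\Phi_x\sim xa_3^{x-3}\Delta$ and $a_3-b_3\sim\Delta/a_3^2$.

Divide the set $1\le m_6\le2$ into dyadic blocks

$$m_1/m_2\asymp r_1,\qquad m_2/m_4\asymp r_2,\qquad m_4\asymp r_3 .$$

At fixed $R,\theta,\phi$, a block confines $s$ to a set of length $O(m_1)$.

In addition, two of the wavenumbers differ by $O(m_2)$. By (17) and (18), this confines $(\theta,\phi)$ to an area $O(m_2m_4(1+|\ln r_2|))$. In zone II the set lies in finitely many strips of width $O(m_2)$ and length $O(m_4)$. The logarithm arises in zone III, from the product of sines in $d_{ij}$.

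Combining this with (19) and (25), we obtain

$$\int_{\rm block}|G|\,d\mu\lesssim r_1^{5-x}\,r_2^{6+2\beta-2x}\,r_3^{13-4x}\,(1+|\ln r_2|). \tag{26}$$

The factor $|k|^y$ in (24) adds $y$ to the exponent of every scale gap that lies above $|k|$. In the paired term of zone II, $|a_3|^y-|b_3|^y=O(r_3^2)$. The resulting exponents are:

| Gap | $k$ above the gap | $k$ below the gap |
|---|---|---|
| $r_1$ | $5-x$ | $4x-10$ |
| $r_2$ | $6+2\beta-2x$ | $3x-9+2\beta$ |
| $r_3$ | $15-4x$ (unpaired: $13-4x$) | $x-2$ |

Choose $\beta\ge3/4$. All the exponents are positive for $5/2<x<15/4$, so the sum over blocks converges. Without pairing it converges for $5/2<x<13/4$.

**Cutoffs.** The cutoffs multiply the term of (24) belonging to $k$ by the indicator of $m_1\ge\varepsilon|k|$, $m_6\le|k|/\varepsilon'$. Dominated convergence applies except where the indicators of the two paired terms differ.

There $m_1$ lies between $\varepsilon|a_3|$ and $\varepsilon|b_3|$. This confines $s$ to a length $O(m_1r_3^2)$, so (26) again gains the factor $r_3^2$. Only blocks with $m_1\asymp\varepsilon$ are involved. Their total is a tail of a convergent series and tends to zero. Hence the limit exists and equals

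$$I(x)=\tfrac16\,\langle G\,\Phi_{5x-15}\rangle . \tag{27}$$

**Divergence at the upper end.** The function $T$ is not identically zero, because of its singular term $p^4\ln|p|$. Choose a small closed ball of long-wave configurations on which $T$, $D$ and the four wavenumbers are nonzero, and scale it by $r_3$.

On this set $W^2\asymp r_3^8$, $|AB|\asymp r_3^4$ and $|\Phi_x|\asymp r_3^2$, and its measure is $\asymp r_3^3$. It contributes $\asymp r_3^{13-4x}$ to the unpaired absolute integral, which therefore diverges for $x\ge13/4$.

For $x\geq15/4$ the paired term is positive when $m/R$ is small, and the same set contributes $\asymp r_3^{15-4x}$. The paired integral therefore diverges.

**Divergence at the lower end.** Consider sextets near $(2,-1,-1;\sqrt3,-\sqrt3,0)$. At this point

$$3^{-x/2}\Phi_x=(2/\sqrt3)^x+2\cdot3^{-x/2}-2 .$$

This function of $x$ is strictly convex and vanishes at $x=2$ and $x=4$. Hence $\Phi_x\neq0$ for $2<x\le5/2$.

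The only arguments in (14) that vanish at this point are $b_3$, $\sigma$ and $\sigma-b_3$. From (15),

$$\sigma^6+Y_{b_3}=b_3^2\sigma^4(11-2\sigma\tau/A)+O(b_3^3).$$

So $\lim_{b_3\to0}W/b_3^2$ is an analytic function plus $-\frac1{16}\sigma^4(11-2\sigma\tau/A)\ln|\sigma|$. It is therefore nonzero on some open set nearby. On that set, each dyadic range $|b_3|\asymp r_1$ contributes $\asymp r_1^{4x-10}$ to $\langle|G||b_3|^y\rangle$. The sum diverges for $x\le5/2$, which completes the proof.

**The two cascade spectra.** On the resonant manifold $\Phi_0=\Phi_2=0$, so (27) gives $I(3)=I(17/5)=0$. The second equality recovers the result of [10]. The first shows that $k^{-3}$ is an exact stationary solution of (22), and its collision integral converges absolutely. The logarithmic correction proposed in [5] does not occur with an invariant core.

The standard expressions for the fluxes towards large $|k|$, in terms of $I'(x)$ [11], become

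$$\Pi^{(H)}=\frac{\pi C^5}{18}\Big\langle G\Big(\sum_ia_i^2\ln|a_i|-\sum_jb_j^2\ln|b_j|\Big)\Big\rangle_{x=17/5},\qquad \Pi^{(N)}=\frac{\pi C^5}{18\Lambda}\Big\langle G\ln\Big|\frac AB\Big|\Big\rangle_{x=3}. \tag{28}$$

Both integrals converge absolutely, since additional logarithms do not affect the sums over blocks.

## 6. Diffusion Approximation

The upper end of the interval has a simple meaning. Let the long waves have a bounded spectrum of fixed shape, supported in $|q|\le k_0$. Let $n_k$ be smooth at $|k|\gg k_0$. The part of (22) of fourth order in the long-wave spectrum is $\int r(k,k')(n_{k'}-n_k)\,dk'$, with the symmetric kernel

$$r(k,k')=\frac\pi{2\Lambda}\int W^2\,n_{a_1}n_{a_2}n_{b_1}n_{b_2}\,\delta(a_3-k)\,\delta(b_3-k')\,d\mu .$$

Against a smooth test function $f$, compactly supported away from zero, this term equals

$$-\frac12\iint r\,(f_k-f_{k'})(n_k-n_{k'})\,dk\,dk' .$$

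Now let $k_0\to0$. Then $k-k'\sim D/k$ and $W\sim k^2T$, and the frequency delta function supplies the factor $1/(2|k|)$. The bound (19) justifies dominated convergence. To leading order, in the weak sense, we obtain

$$\frac{\partial n_k}{\partial t}=\mathcal D\,\frac\partial{\partial k}\Big(|k|\frac{\partial n_k}{\partial k}\Big),\qquad \mathcal D=\frac\pi{8\Lambda}\int (DT)^2\,n_{a_1}n_{a_2}n_{b_1}n_{b_2}\,\delta(a_1+a_2-b_1-b_2)\,d^2a\,d^2b . \tag{29}$$

The differential models of [3,4] are closures for local transfer. Equation (29) instead describes nonlocal transfer, and it follows from the kinetic equation.

For a power law, $\mathcal D\propto k_0^{15-4x}$, which is the origin of the exponent $15/4$. On the $17/5$ spectrum, the relative size of this term is $(k_0/k)^{7/5}$. It decays more slowly than the coupling to the mean square curvature estimated in [7], which scales as $(k_0/k)^{8/5}$.

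## 7. Conclusions

We have found that the Biot–Savart six-wave coefficient has the compact form (14). It can be used in the kinetic equation in place of the Truncated-LIA product. From it we derived the exact locality interval $5/2<x<15/4$, which contains both cascade exponents, as well as the long-wave limits and the diffusion equation for short waves.

These results concern the kinetic equation at leading order in $1/\Lambda$, whose validity we have assumed as usual. We have not evaluated the integrals (28) or proved their signs. The Kolmogorov constants, and a proof that the wave action flux on $k^{-3}$ points towards small $k$, therefore remain open. By homogeneity, each is now reduced to an explicit three-dimensional quadrature.

## Appendix A - Coefficients of the Logarithms

For a subset $J$ of the six waves, let $q_J$ be the sum of its $a$'s minus the sum of its $b$'s. Let $F_J$ be the coefficient of the product of its amplitudes in

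$$2M_0(q_J)=\overline{-i(w'-w'^*)\,e^{q_J(w+w^*)/2-iq_Jz}} .$$

The phases $e^{\pm i\chi}$ cancel in the product of all six amplitudes. Hence (3) and (12) give

$$W=-\frac38AB-\sum_{\{J,J^c\}}F_JF_{J^c}\ln|q_J|-\sum_k\lambda_kk^2\ln|k| ,$$

where the first sum runs over unordered splittings. We take all $q_J\ne0$; the other cases follow by continuity.

Expanding the exponential gives the following rule. Partition $J$ into $r$ primary or forced waves. Multiply the forced amplitudes (11), the sum of the $r$ wavenumbers ($a_i$, $b_j$ or $q_{ij}$), and $(q_J/2)^{r-1}$. Then sum over partitions.

We list five cases. The others follow by exchanging the two triples.

**(i) $J=\{a_1,a_2,a_3\}$.** Here $F_J=F_{J^c}=\sigma^3/4$.

**(ii) $J=\{b_j',b_j''\}$.** With $b=b_j$ and $p=p_b$,

$$F_J=-\frac{p^2}2,\qquad F_{J^c}=\frac{(\sigma+b)p^3}8+\frac{p^2}2\sum_iv_{ij},\qquad\sum_iv_{ij}=\frac{b(2\sigma A-\tau bp)}{2\Delta}.$$

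Substituting $A=be_b+\Delta$ gives $16F_JF_{J^c}=Y_b$.

**(iii) $J=\{a_i',a_i'',b_j\}$.** By (8),

$$F_J=\frac{(q+2b)q^2}4+qv_{ij}=\frac{q^2}4\Big(q+4b+\frac{2b^2qd}\Delta\Big).$$

The factor $F_{J^c}$ is the same with $a$ in place of $b$. This gives $U_{ij}$.

**(iv) $J=\{a_i,b_j\}$.** Here

$$F_J=\frac{(a+b)d}2,\qquad F_{J^c}=-\frac{(\sigma+q)d^3}8-\frac d2(\Xi+\tilde\Xi).$$

With $\{j,l,n\}=\{1,2,3\}$, the sum $\Xi$ is

$$\Xi=\sum_{l\ne j}v_{il}(2b_n-d)=\frac{e_a}{2\Delta}\big[2e_b(ap_b-2e_b)-3de_b(2a-p_b)+d^2(2e_b-qp_b)\big].$$

The sum $\tilde\Xi$ is its image under exchange of the triples, which reverses the signs of $d$ and $\Delta$. We use

$$ap_b-bp_a=\sigma d,\qquad e_a-e_b=-qd,\qquad e_ap_b-e_bp_a=\Delta-dq^2 .$$

These give

$$\Xi+\tilde\Xi=\frac d{2\Delta}\big[e_ae_b(5q-\sigma)+q^3d^2\big]-\frac{qd^2}2,$$

and hence $16F_JF_{J^c}=Z_{ij}$.

**(v) $J=\{b_j\}$.** With $p=p_b$ and $e=e_b$,

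$$F_J=b,\qquad F_{J^c}=\frac{(2\sigma-b)b^4}{16}+\frac{b^2}4(\Theta+\tilde\Theta),$$

where

$$\Theta=\sum_{l\ne j}(b+2b_n)\sum_iv_{il}=\frac{2\sigma A(bp+4e)-\tau(b^2p^2-2b^2e+3bep+4e^2)}{2\Delta},$$

$$\tilde\Theta=\sum_i\tilde v_{ij}(2\sigma-2a_i-b)=\frac{e^2(4\tau-\sigma b)-eA(4\sigma-3b)}{2\Delta}.$$

Substituting $B=be$, $A=be+\Delta$ and $\tau=e+bp$ in $16bF_{J^c}+16b^2\lambda_b$ gives $X_b$.

## Appendix B - Uniform Bound and the Limit of Four Long Waves

Changing $s$ shifts all six wavenumbers equally and leaves $\Delta$ and the $d_{ij}$ unchanged. We first show that $W$ is regular in this direction, and then use its zeros (16). Let $\|\cdot\|$ be the Hölder norm $C^{2,\beta}$ in $s$, on a fixed and sufficiently large bounded interval.

**Structure of the poles.** Collecting powers of $\Delta$ in (15), write

$$W=N_0+\frac{N_1}\Delta+\frac{N_2}{\Delta^2}.$$

The logarithmic terms of $N_0$, $N_1$ and $N_2$ are polynomial multiples of $\ell^3\ln|\ell|$, $\ell^4\ln|\ell|$ and $\ell^6\ln|\ell|$ respectively, where $\ell$ is one of the 31 arguments. The only exception is $d^3\ln|d|$ in $N_1$, which is continuously differentiable and independent of $s$.

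The function $\ell^3\ln|\ell|$ belongs to $C^{2,\beta}$. Therefore $N_0$, the first angular derivatives of $N_1$ and the third angular derivatives of $N_2$ have bounded norms.

Each of the reflections $\theta\to-\theta$ and $\phi\to-\phi$ exchanges the triples, up to the permutation $1\leftrightarrow2$. So $N_1$ is odd, and $N_2$ is even, in each angle. Moreover,

$$-4N_2=\sum_{i,j}a_i^2b_j^2d_{ij}^2\,q_{ij}^6\ln|q_{ij}|-\sum_ke_k^2(p_k^2-4e_k)\,k^6\ln|k|$$

vanishes when the triples coincide. Indeed, if $a_i=b_i$ and $\{i,j,l\}=\{1,2,3\}$, then $q_{ij}=q_{ji}=a_l$. These two terms cancel the terms with $k=a_l$ and $k=b_l$.

Thus $N_2$ vanishes to second order on both axes. Taylor's formula gives

$$\|N_1\|\lesssim\min(|\theta|,|\phi|),\qquad\|N_2\|\lesssim|\theta\phi|\min(|\theta|,|\phi|). \tag{B1}$$

**Use of the zeros.** Let $f(t)$ be the value of $W$ after all wavenumbers are shifted by $t$. By (16), $f$ has double zeros at two points with $|t|=m_1$ and $|t|=m_2$. By continuity we may assume that these points are distinct.

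Rolle's theorem gives a zero of $f''$ in $[-m_2,m_2]$, so $|f''|\lesssim\|W\|m_2^\beta$ on that interval. Expanding about the nearer double zero, we get

$$|W|\lesssim\|W\|\,m_1^2m_2^\beta . \tag{B2}$$

**Zone III.** Scale so that $R=1$. Then $m_4\asymp m_6\asymp1$ and $|\Delta|\asymp|\theta\phi|$. By (B1), $\|W\|\lesssim|\Delta|^{-1/2}$, and (B2) gives (19).

**Zone I.** Scale so that $|s|=1$. We must show that $|W|\lesssim|\Delta|^{-1/2}$.

Without the terms containing $\ln|d|$, the functions $N_1$ and $N_2$ are analytic and symmetric in each triple. They are therefore analytic in $\sigma,\tau,A,B$. Under $A\leftrightarrow B$ the first is odd, while the second is even and vanishes at $A=B$. So they are divisible by $\Delta$ and $\Delta^2$ respectively, and contribute $O(1)$.

The $\ln|d|$ terms of $N_1$ are odd in both angles and have angular gradient $O(R^3|\ln R|)$. They contribute $O(|\ln R|\,|\theta\phi|^{-1/2})$, which is $O(|\Delta|^{-1/2})$. Finally, $N_0$ is bounded.

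**Zone II.** Scale so that $m=1$, and put $\hat\theta=R\theta$, $\hat\phi=R\phi$. The long wavenumbers are analytic in $s,\hat\theta,\hat\phi,1/R$, and

$$\begin{gathered}a_{1,2}=s\mp\tfrac{\sqrt3}2(\hat\phi+\hat\theta)+O(1/R),\qquad b_{1,2}=s\mp\tfrac{\sqrt3}2(\hat\phi-\hat\theta)+O(1/R),\\ a_3,\,b_3=\tfrac32R+O(1),\qquad d_{33}=O(1/R),\qquad\Delta=-\tfrac92R\,\hat\theta\hat\phi\,\big(1+O(R^{-2})\big).\end{gathered}$$

Fifteen arguments in (14) stay bounded. They are the four long wavenumbers, $p_{a_3}$, $p_{b_3}$, $d_{33}$, and $d_{ij},q_{i3},q_{3j}$ with $i,j\le2$. Let $W_{<}$ be the sum of these terms, and put $W_{>}=W-W_{<}$. The parities and the cancellation in $N_2$ hold for each part separately.

Note that $\sigma,\tau=O(R)$. Also, $p_k$ and $e_k$ are $O(R)$ for a long wave and $O(1)$ for a short one. Inspection of (15) then shows that the polynomial prefactors in the part of $N_r$ belonging to $W_<$ are $R^{2+r}$ times analytic functions. The argument for (B1), applied in $\hat\theta,\hat\phi$, gives

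$$\|W_<\|\lesssim R^2|\hat\theta\hat\phi|^{-1/2}.$$

The other sixteen arguments are $\pm\frac32R+O(1)$. The numerators of $W_>$ are thus analytic, and its poles cancel. So $W_>$ is a convergent series in $R^n$ and $R^n\ln R$, with $n$ bounded above. The coefficients are analytic and homogeneous of degree $6-n$ in $s,\hat\theta,\hat\phi$, hence polynomials.

We fix these polynomials by their long-wave zeros, in the manner of [13]. Suppose that the leading term of $W_>$ were larger than $R^2$. It would dominate $W$ in the norm $\|\cdot\|$ at fixed $\hat\theta\hat\phi\ne0$. By (16), its coefficient would have four double zeros in $s$, which are distinct for generic angles. But its degree is at most four, so it vanishes, a contradiction. Hence

$$W_>=R^2P+O(R\ln R),$$

with $P$ a polynomial of degree four. It follows that $\|W\|\lesssim R^{5/2}|\Delta|^{-1/2}$, and (B2) gives (19).

**The limit (20).** As $R\to\infty$ we have $\sigma/a_3\to1$, $\tau/a_3\to p$ and $\Delta/a_3\to D$. The $d_{33}$ term of $W_<$ tends to zero. The other fourteen logarithms merge in pairs. From (15),

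$$\frac{Y_{a_3}+Y_{b_3}}{a_3^2}\to-4p^4,\qquad\frac{Z_{11}+Z_{22}}{a_3^2}\to-4(a_1-b_1)^2(a_1+b_1)(a_2+b_2),$$

$$\frac{X_{b_1}+U_{32}}{a_3^2}\to4b_1^3\Big(b_1+4b_2+\frac{2b_1b_2^2}D\Big),$$

and the remaining pairs follow by symmetry. These are the logarithmic terms of (20). So $\lim W/a_3^2-T$ is a polynomial of degree at most four.

The function $T$ has a double zero in each wavenumber. To see this, let $b_1\to0$ at fixed $a_1,a_2$. The coefficients of $\ln|p|$, $\ln|a_1|$ and $\ln|a_2|$ in (20) are $O(b_1^2)$. The remaining linear term of $4T$ is

$$b_1\big[-a_1a_2p+p^3-a_1^2(a_1+2a_2)-a_2^2(a_2+2a_1)\big]=0 .$$

The polynomial therefore has four double zeros in $s$ and vanishes identically. This proves (20).
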